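\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\hocolim}{\mathrm{hocolim}}
\newcommand{\Gr}[1]{{\textstyle\int_{#1}}}

\begin{document}
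\title{Homotopy colimits of Gray $\omega$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\omega$-categories, Gray tensor product, classifying space, homotopy colimit, Grothendieck construction}

\begin{abstract}
Cegarra and Heredia proved that the Grothendieck construction on a 2-diagram of 2-categories represents its homotopy colimit. We prove this in every dimension, for diagrams of strict $\omega$-categories indexed by an arbitrary Gray $\omega$-category, whose higher cells may act by oplax transformations. Quillen's Theorems A and B and the Homotopy Cofinality Theorem for Gray $\omega$-categories follow. We also show that these diagrams carry a Thomason model structure, Quillen equivalent to that of simplicial diagrams, and that the Grothendieck construction computes the left derived functor of the colimit.
\end{abstract}

\maketitle

\section{Introduction}

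In a strict $\omega$-category $C$, the hom-objects $C(a,b)$ are again strict $\omega$-categories, and composition is defined on their cartesian products. If it is only defined on Gray tensor products,
$$C(b,c)\otimes C(a,b)\to C(a,c),$$
one obtains a \emph{Gray $\omega$-category} \cite{AM20}, where the interchange law holds up to a non-invertible cell. In both cases the Street nerves $\N C(a,b)$ form a simplicial category, whose classifying space we denote by $\|C\|$. For a 2-category this is Segal's classifying space.

Thomason's Homotopy Colimit Theorem \cite{Tho79} identifies the homotopy colimit of a diagram of categories with the classifying space of its Grothendieck construction. Cegarra \cite{Ceg} extended it to diagrams of categories indexed by a 2-category, and Cegarra and Heredia \cite[Theorem 5.1]{CH} to 2-functors from a 2-category into the 2-category of 2-categories, 2-functors and 2-natural transformations. Here we remove the bound on the dimension, the interchange law in the indexing category, and the strict naturality of the transformations.

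Let $C$ be a Gray $\omega$-category. A Gray $\omega$-functor $\D$ from $C$ to $\omega$-categories is a family of strict $\omega$-categories $\D_a$ with associative and unital actions $C(a,b)\otimes\D_a\to\D_b$. Its homotopy colimit $\hocolim_C\D$ is the diagonal of the bisimplicial set
$$[p]\mapsto\coprod_{c_0,\dots,c_p}\N C(c_{p-1},c_p)\times\cdots\times\N C(c_0,c_1)\times\N\D_{c_0},$$
and its Grothendieck construction $\int_C\D$ is a Gray $\omega$-category over $C$. Our main result, Theorem \ref{hct}, gives a natural homotopy equivalence
\begin{equation}\label{main}
\|\Gr{C}\D\|\simeq|\hocolim_C\D|,
\end{equation}
with no further hypothesis on $C$ or $\D$, and its analogue for any weighted homotopy colimit. The same proof applies to strict $\omega$-functors, and in dimension two it gives the theorem of \cite{CH}.

Formula \eqref{main} does not say that $\int_C$ has the universal property of a homotopy colimit, nor which diagrams of spaces come from diagrams of $\omega$-categories. Theorem \ref{model} settles both points. If the hom-objects of $C$ are $n$-categories, $1\le n\le\omega$, then the diagrams of $n$-categories on $C$ form a proper model category, Quillen equivalent to that of \emph{all} simplicial diagrams on $C$. Its derived colimit functor has the homotopy type of $\int_C$. The bound on the dimension of the hom-objects is sharp.

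The Grothendieck construction for strict $\omega$-functors is due to Warren \cite{Warren}. Ara and Guetta \cite{AG} recast it as a comma construction and proposed its extension to Gray $\omega$-functors; we give a direct covariant version. They also announce a paper with Gagna on Thomason's theorem for strict $\omega$-categories. We have not seen that work and claim no priority for the strict case of \eqref{main}. For weak $(\infty,\omega)$-categories, Loubaton \cite{Lou} and Gepner and Heine \cite{GH} identify the Grothendieck construction with the lax colimit, which gives a homotopy colimit formula on inverting all cells, and \cite{GH} contains Theorems A and B. That identification concerns functors for the cartesian enrichment, indexed by an $(\infty,\omega)$-category, so it is the weak counterpart of our strict case. Theorems A and B for strict $\omega$-categories are due to Ara and Maltsiniotis \cite{AM18} and to Ara \cite{Ara}. In another direction, Carrasco, Cegarra and Garz\'on \cite{CCG} treat lax diagrams of bicategories indexed by a category; our results do not include theirs.

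For $C$ a point, the model structure of Theorem \ref{model} is due to Thomason \cite{Tho80} when $n=1$, to Ara and Maltsiniotis \cite{AM14} when $n=2$, and to OpenAI \cite{OAI} in general. The equivalence of homotopy categories had been proved by Gagna \cite{Gagna}. Pavlov \cite{Pav} constructed model structures on modules when $n=1$, and showed that the pushout product axiom fails, so that the usual machinery for enriched diagrams does not apply. The prism formula in Lemma \ref{prism} and the gluing scheme in Proposition \ref{glue} appear in \cite{OAI}. What we add there is an arbitrary $n$-category of coefficients, acting through either product. The use of slices in Section \ref{s5} goes back to Quillen \cite{Qui} and Thomason \cite{Tho79}.

The paper is organized as follows. Section \ref{s2} collects what we need about nerves and the Gray tensor product. Sections \ref{s3} and \ref{s4} define the homotopy colimit and the Grothendieck construction, and Section \ref{s5} compares them. In Section \ref{s6} we change the indexing category, which yields the cofinality theorem and Theorems A and B. Section \ref{s7} treats the model structure.

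\section{Nerves of $\omega$-categories}\label{s2}

Unless qualified as Gray, $\omega$-categories and the functors between them are strict. For $1\le n\le\omega$, the category $n\Cat$ of small $n$-categories is closed under limits and colimits in $\omega\Cat$, and its inclusion has a left adjoint $\tau=\tau_n$. We regard posets as categories, and write $\pt=[0]$ and $I=[1]$.

A \emph{strong Steiner complex} is an augmented chain complex with a unital and strongly loop-free basis. Morphisms are the augmented chain maps that send each basis element to a possibly empty sum of basis elements. We use these complexes through the following results.

\begin{fact}[\cite{Ste}; {\cite[Appendix A]{AM20}}]\label{steiner}
$(i)$ Strong Steiner complexes include the normalized chain complex of each $\Delta^m$, and are closed under the tensor product, with $d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy$.

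$(ii)$ They admit a fully faithful functor $\nu$ to $\omega\Cat$, and every $\omega$-category is a colimit of objects in its image. One builds $\nu M$ by attaching, in order of dimension, one $k$-disc along its boundary for each basis element of $M$ of degree $k$.

$(iii)$ There is a biclosed monoidal structure $\otimes$ on $\omega\Cat$, with unit $\pt$, for which $\nu$ is strong monoidal.

$(iv)$ The internal homs into an $n$-category are $n$-categories. Hence $\tau(A\otimes B)\cong\tau(\tau A\otimes\tau B)$. The same holds for the cartesian product.
\end{fact}

As the unit is terminal, there are projections $\pr_A,\pr_B$ from $A\otimes B$ to $A$ and $B$. \emph{Throughout, $\boxtimes$ denotes either $\otimes$ (the Gray case) or $\times$ (the strict case).}

The oriental $\Or_m$ is the image under $\nu$ of the normalized chains of $\Delta^m$. The \emph{Street nerve} \cite{Str} is given by $\N_mA=\mathrm{Hom}(\Or_m,A)$. It extends the nerve of categories, preserves coproducts and filtered colimits, and has a left adjoint $\Or$. For a poset $Q$ we abbreviate $\Or\N Q$ to $\Or Q$. A functor is a \emph{weak equivalence} if its nerve is one. The Alexander--Whitney map
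$$(x_0,\dots,x_p)\mapsto\sum_i(x_0,\dots,x_i)\otimes(x_i,\dots,x_p)$$
defines a diagonal $\Or_m\to\Or_m\otimes\Or_m$ which is coassociative, counital and natural in $[m]$. Using the ordinary diagonal in the strict case, we get a lax monoidal structure
$$\nabla:\N A\times\N B\to\N(A\boxtimes B),$$
whose composites with $\N\pr_A$ and $\N\pr_B$ are the two projections.

By a \emph{transformation} $\alpha:f\Rightarrow g$ between functors $S\to D$ we mean a functor $S\otimes I\to D$ with ends $f$ and $g$. It induces the simplicial homotopy $\N\alpha\circ\nabla$ from $\N f$ to $\N g$. Identity transformations are those that factor through $\pr_S$, and whiskering by functors is written by juxtaposition. Since $[2]=I\sqcup_{\pt}I$, two transformations $\alpha:f\Rightarrow g$ and $\beta:g\Rightarrow k$ define a functor $S\otimes[2]\to D$. Its restriction to the edge $0\to2$ is the composite $\beta\cdot\alpha$. This composition is associative, unital and compatible with whiskering.

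\begin{fact}[{\cite[Appendix B]{AM20}, \cite[\S\S2--3]{AM22}}]\label{hom}
For objects $x,y$ of $D$, transformations $x\Rightarrow y$ between the constant functors $S\to D$ correspond naturally to functors $S\to D(x,y)$. Composition of such transformations corresponds to composition in $D$.
\end{fact}

Given $\alpha$ as above and an $\omega$-category $T$, there is a transformation $T\boxtimes\alpha:T\boxtimes f\Rightarrow T\boxtimes g$. In the Gray case it is $1_T\otimes\alpha$. In the strict case it is the transformation into $T\times D$ whose components are the identity of $\pr_T$ and $\alpha\,\pr_S$. In both cases this operation is natural in $T$, $S$ and $D$, preserves identities and composites, and satisfies
\begin{equation}\label{strength}
U\boxtimes(T\boxtimes\alpha)=(U\boxtimes T)\boxtimes\alpha,\qquad \pt\boxtimes\alpha=\alpha.
\end{equation}

Call $i:S\to T$ a \emph{deformation retract} if there are a functor $r$ with $ri=1$ and a transformation $h$ between $ir$ and $1_T$, in either direction, such that $hi$ is an identity. Deformation retracts are weak equivalences. They are preserved by $A\boxtimes-$, and by $\tau$ thanks to Fact \ref{steiner}$(iv)$. They are also preserved by cobase change, because $-\otimes I$ preserves pushouts.

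The first assertion below is a case of the relative prism lemma of \cite[\S3]{OAI}.

\begin{lemma}\label{prism}
Let $Q$ be a finite poset with greatest element $q$, and let $f\le g:Q\to Q$ be one of the following pairs.
\begin{enumerate}
\item[$(a)$] $f=1$, while $g$ sends an up-closed subset $V\ni q$ to $q$ and fixes the rest.
\item[$(b)$] $g=1$, the poset $Q\setminus\{q\}$ has a greatest element $p$, and $f$ sends $q$ to $p$ and fixes the rest.
\end{enumerate}
Put $Q'=\{x\mid fx=gx\}$. There is a transformation $h:\Or f\Rightarrow\Or g$ that makes $\Or Q'\to\Or Q$ a deformation retract. If $Q=[k]$, the induced homotopy on $\N\Or_k$ carries $\Delta^k\times\Delta^1$ into $\Delta^k\subseteq\N\Or_k$.
\end{lemma}

\begin{proof}
In both cases the map other than the identity is a retraction onto $Q'$, and $fx\neq gx$ implies $gx=q$.

Suppose first that $Q$ is totally ordered. The usual chain homotopy from $f$ to $g$ sends $x=(x_0,\dots,x_m)$ to $\sum_j(-1)^j(fx_0,\dots,fx_j,gx_j,\dots,gx_m)$. A term with $j<m$ is degenerate, since either $fx_j=gx_j$ or $gx_j=gx_{j+1}=q$. Therefore
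$$x\otimes(0)\mapsto fx,\qquad x\otimes(1)\mapsto gx,\qquad x\otimes(0,1)\mapsto(fx_0,\dots,fx_m,gx_m)$$
is a morphism of Steiner complexes. It defines $h$, which is an identity on $\Or Q'$. In general, $\N Q$ is the colimit of the nerves of the chains of $Q$ that contain $q$, and also $p$ in case $(b)$. These chains are stable under $f$ and $g$, and the formulas are compatible with inclusions. So they glue to a functor $h:\Or Q\otimes I\to\Or Q$.

For the last assertion, take $x:[m]\to[k]$ and $\epsilon:[m]\to[1]$. Define $z:[m]\to[k]$ by $z_i=fx_i$ if $\epsilon_i=0$, and $z_i=gx_i$ otherwise. We claim that the homotopy sends $(x,\epsilon)$ to $z$. By naturality in $[m]$, it suffices to compare the two chain maps on the top basis element. This is trivial for $m=0$, and for $m>0$ it amounts to
$$h\big(x\otimes(\epsilon_m)\big)+h\big((x_0,\dots,x_{m-1})\otimes(\epsilon_{m-1},\epsilon_m)\big)=(z_0,\dots,z_m).$$
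If $\epsilon_m=0$, both sides are $fx$. If $\epsilon_m=1$ and $fx_i=gx_i$ whenever $\epsilon_i=0$, the second summand vanishes and both sides are $gx$. In the remaining case $\epsilon_m=1$ and $gx_{m-1}=gx_m=q$, so the first summand vanishes. Both sides are then $(fx_0,\dots,fx_{m-1},q)$ if $\epsilon_{m-1}=0$, and zero if $\epsilon_{m-1}=1$.
\end{proof}

\section{The homotopy colimit construction on Gray $\omega$-functors}\label{s3}

A \emph{$\boxtimes$-category} $C$ is a small category enriched in $(\omega\Cat,\boxtimes)$, with compositions $C(b,c)\boxtimes C(a,b)\to C(a,c)$. It is a Gray $\omega$-category in the Gray case, and an $\omega$-category in the strict case. A \emph{diagram} $\D$ on $C$ consists of $\omega$-categories $\D_a$ and associative, unital actions
$$C(a,b)\boxtimes\D_a\to\D_b.$$
A morphism of diagrams is a family of functors commuting with the actions.

In the strict case, a diagram is an $\omega$-functor from $C$ to $\omega\Cat$ with its cartesian enrichment. In the Gray case, it is a Gray $\omega$-functor to the Gray $\omega$-category of $\omega$-categories and higher oplax transformations. The projections $A\otimes B\to A\times B$ turn strict data into Gray data, but there are more Gray diagrams even in dimension two. For instance, a Gray diagram on the free 2-cell is an arbitrary oplax transformation $I\otimes\D_0\to\D_1$, whereas a strict one is a strictly natural transformation.

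By means of $\nabla$, the nerves $\N C(a,b)$ form a simplicial category $\Sc C$, and a diagram $\D$ gives a simplicial functor $\N\D:\Sc C\to\SSet$. These do not change when strict data are regarded as Gray data.

Let $\C$ be a simplicial category, $X:\C\to\SSet$ a simplicial functor, and $W$ a \emph{weight}, that is, a simplicial functor $\C^{\mathrm{op}}\to\SSet$. The bar construction $\B(W,\C,X)$ is the diagonal of
\begin{equation}\label{bar}
[p]\mapsto\coprod_{c_0,\dots,c_p}W(c_p)\times\C(c_{p-1},c_p)\times\cdots\times\C(c_0,c_1)\times X(c_0),
\end{equation}
where faces compose or act, and degeneracies insert identities.

\begin{definition}
The homotopy colimit of a diagram $\D$ on $C$, and the classifying space of $C$, are
$$\hocolim_C\D=\B(*,\Sc C,\N\D),\qquad \|C\|=|\B(*,\Sc C,*)|.$$
\end{definition}

We need three standard properties of the bar construction; see \cite{Shu}. They come from the invariance of the diagonal, from an extra degeneracy, and from inspection of the simplices, respectively.

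\begin{fact}\label{barfact}
$(i)$ $\B(W,\C,X)$ preserves objectwise weak equivalences in $W$ and in $X$.

$(ii)$ The action maps $\B(\C(-,c),\C,X)\to X(c)$ and $\B(W,\C,\C(c,-))\to W(c)$ are weak equivalences.

$(iii)$ For a simplicial functor $M:\E^{\mathrm{op}}\times\C\to\SSet$ and $Y:\E\to\SSet$, there is a natural isomorphism $\B(\B(W,\C,M),\E,Y)\cong\B(W,\C,\B(M,\E,Y))$.
\end{fact}

\section{The Grothendieck construction on Gray $\omega$-functors}\label{s4}

We describe an $\omega$-category $A$ through its \emph{$S$-points}, the functors $S\to A$. Given a functor $u:A\to D$ and an object $y$ of $D$, the \emph{slice} $u/y$ is the $\omega$-category whose $S$-points are the pairs
$$(s:S\to A,\ \alpha:us\Rightarrow y).$$
It exists because $-\otimes I$ has a right adjoint. When $u=1_D$ we write $D/y$. The next lemma is well known.

\begin{lemma}\label{contr}
The nerve of $D/y$ is contractible.
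\end{lemma}

\begin{proof}
Let $\alpha:(D/y)\otimes I\to D$ be the universal transformation. Precompose it with the functor induced by $I\otimes I\to I\times I\xrightarrow{\max}I$. The result is a transformation from the functor $\alpha$ to the constant $y$, so it defines a functor $(D/y)\otimes I\to D/y$. This is a transformation from the identity to the constant $(y,1_y)$.
\end{proof}

Let $\D$ be a diagram on a $\boxtimes$-category $C$. For $g:T\to C(a,b)$ and $s:S\to\D_a$, write $g*s:T\boxtimes S\to\D_b$ for $g\boxtimes s$ followed by the action. We use the same notation for composition in $C$. A transformation $\alpha:s\Rightarrow s'$ yields, through $T\boxtimes\alpha$, a transformation $g*\alpha:g*s\Rightarrow g*s'$.

\begin{definition}
The Grothendieck construction $E=\int_C\D$ is the following $\boxtimes$-category. Its objects are the pairs $(a,x)$, with $a$ an object of $C$ and $x$ an object of $\D_a$. The hom-object $E((a,x),(b,y))$ is the slice over $y$ of the functor $-*x:C(a,b)\to\D_b$, so its $S$-points are the pairs
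$$(f:S\to C(a,b),\ \alpha:f*x\Rightarrow y).$$
The composite of such a pair with a $T$-point $(g,\beta)$ of $E((b,y),(c,z))$ is the $(T\boxtimes S)$-point
\begin{equation}\label{comp}
(g,\beta)*(f,\alpha)=\big(g*f,\ (\beta\,\pr_T)\cdot(g*\alpha)\big).
\end{equation}
The identity of $(a,x)$ is $(1_a,1_x)$.
\end{definition}

Formula \eqref{comp} makes sense because the target of $g*\alpha$ is $(g*y)\pr_T$. It is natural in $T$ and $S$, and so defines a composition functor. The unit laws are immediate. If $(k,\gamma)$ is a further composable $U$-point, then \eqref{strength} and the properties preceding it show that both triple composites equal
$$\big(k*g*f,\ (\gamma\,\pr_U)\cdot((k*\beta)\pr_{U\boxtimes T})\cdot(k*g*\alpha)\big).$$
Thus $E$ is a $\boxtimes$-category, and forgetting second coordinates is a $\boxtimes$-functor $\pi:E\to C$. The construction is functorial in $\D$, and $\int_C\pt=C$. A $\boxtimes$-functor $F:A\to C$ induces $\bar F:\int_AF^*\D\to\int_C\D$, where $F^*\D$ is the restricted diagram.

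Taking $S=\pt$ and $S=I$, we see that a 1-cell of $E$ is a pair $(f:a\to b,\ u:f_*x\to y)$, and that a 2-cell $(f,u)\Rightarrow(g,v)$ is a pair
$$(\sigma:f\Rightarrow g,\ \phi:u\Rightarrow v\circ\sigma_*x).$$
For a strict diagram of 2-categories on a 2-category, all higher cells are identities and $E$ is the 2-category of \cite[\S4]{CH}.

The comparison with the homotopy colimit uses two further pieces of structure. The first is a diagram $\PP$ on $E$, defined by
$$\PP_{(b,y)}=\D_b/y,\qquad (g,\beta)*(s,\alpha)=\big(g*s,\ (\beta\,\pr_T)\cdot(g*\alpha)\big).$$
The computation above shows that this action is associative and unital. The projections $\D_b/y\to\D_b$ form a morphism of diagrams $\rho:\PP\to\pi^*\D$.

The second is, for each object $c$ of $C$, the inclusion of the fibre
$$j:\Sc\D_c\to\Sc E,\qquad z\mapsto(c,z),\quad\gamma\mapsto(1_c,\gamma).$$
Here a simplex $\gamma$ of $\N\D_c(z,z')$ is viewed as a transformation $z\Rightarrow z'$ by Fact \ref{hom}. By \eqref{comp}, $(1_c,\gamma)*(f,\alpha)=(f\,\pr_S,(\gamma\,\pr_T)\cdot(\alpha\,\pr_S))$. Restricting along the diagonal of $\Or_m$, we find that the simplex $j\gamma$ acts on the simplices of $\Sc E((a,x),jz)$ and of $\N\PP_{jz}$ by
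\begin{equation}\label{jact}
(f,\alpha)\mapsto(f,\gamma\cdot\alpha),\qquad(s,\alpha)\mapsto(s,\gamma\cdot\alpha).
\end{equation}
In particular, $j$ is a simplicial functor.

\section{The Homotopy Colimit Theorem for Gray $\omega$-functors}\label{s5}

\begin{theorem}[Homotopy Colimit Theorem]\label{hct}
Let $\D$ be a diagram on a $\boxtimes$-category $C$. Put $\C=\Sc C$ and $\E=\Sc\int_C\D$. For every weight $W$ on $\C$, the maps
\begin{equation}\label{zigzag}
\B(\pi^*W,\E,*)\longleftarrow\B(\pi^*W,\E,\N\PP)\longrightarrow\B(W,\C,\N\D),
\end{equation}
induced by $\PP\to\pt$ and by $(\pi,\rho)$, are weak equivalences. In particular, there is a homotopy equivalence
$$\|\Gr{C}\D\|\simeq|\hocolim_C\D|,$$
given by a zigzag over $\|C\|$ that is natural in $C$ and $\D$.
\end{theorem}

The proof rests on a statement about a single $\omega$-category $D$. For a simplicial map $v:X\to\N D$ and an object $y$ of $D$, put
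$$X/y=X\times_{\N D}\N(D/y).$$
An $m$-simplex of $X/y$ is a pair $(\xi,\alpha)$, where $\xi\in X_m$ and $\alpha:v\xi\Rightarrow y$ is a transformation of functors $\Or_m\to D$. Let $\gamma\in\N_mD(y,z)$ act by $(\xi,\alpha)\mapsto(\xi,\gamma\cdot\alpha)$. This defines a simplicial functor $X/-:\Sc D\to\SSet$ whose action does not change $\xi$.

\begin{proposition}\label{key}
For every $v:X\to\N D$, the projection $\B(*,\Sc D,X/-)\to X$ is a weak equivalence.
\end{proposition}

\begin{proof}
By the gluing lemma and induction on skeleta, a map $H\to X$ is a weak equivalence provided that $\Delta^k\times_XH$ is weakly contractible for every simplex $\Delta^k\to X$. In our case this pullback is $\B(*,\Sc D,\Delta^k/-)$. So let $X=\Delta^k$, with $v$ given by a functor $\sigma:\Or_k\to D$.

If $k=0$, then $\Delta^0/-$ is the representable functor $\Sc D(\sigma(0),-)$ by Fact \ref{hom}, and its bar construction is contractible by Fact \ref{barfact}$(ii)$. By induction and Fact \ref{barfact}$(i)$, it now suffices to prove that, for $k>0$ and every $y$, the face $\{0,\dots,k-1\}$ induces a weak equivalence
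\begin{equation}\label{incl}
\Delta^{k-1}/y\hookrightarrow\Delta^k/y.
\end{equation}

Put $Y=\sigma/y$, with universal pair $(s:Y\to\Or_k,\ \alpha:\sigma s\Rightarrow y)$. Then $\Delta^k/y$ is the preimage of $\Delta^k$ under $\N s$. Let $r:\Or_k\to\Or_k$ be induced by the map that sends $k$ to $k-1$ and fixes the other elements. Let $h:r\Rightarrow1$ be the transformation of Lemma \ref{prism}$(b)$. The composable transformations $\sigma hs$ and $\alpha$ define a functor $Y\otimes[2]\to D$. Precompose it with $Y\otimes\mu$, where
$$\mu:I\otimes I\to I\times I\to[2],\qquad(t,0)\mapsto t,\quad(t,1)\mapsto2.$$
The result is a transformation from the functor $\sigma\circ h\circ(s\otimes I):Y\otimes I\to D$ to the constant $y$. It therefore defines a functor $\tilde h$ making the square
$$\xymatrix{Y\otimes I\ar[r]^-{\tilde h}\ar[d]_{s\otimes I}&Y\ar[d]^s\\ \Or_k\otimes I\ar[r]^-h&\Or_k}$$
commute. Setting $t=0$ and $t=1$ shows that $\tilde h$ is a transformation from $\tilde r=(rs,\ \alpha\cdot\sigma hs)$ to $1_Y$.

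The homotopy induced by $\tilde h$ covers the one induced by $h$, which preserves $\Delta^k$ by Lemma \ref{prism}. Hence it restricts to a homotopy on $\Delta^k/y$ from $\N\tilde r$ to the identity. The map $\N\tilde r$ takes $\Delta^k/y$ into $\Delta^{k-1}/y$. It fixes the latter, because $h$ is an identity on $\Or_{k-1}$. Thus \eqref{incl} is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hct}]
The left map in \eqref{zigzag} is a weak equivalence by Lemma \ref{contr} and Fact \ref{barfact}$(i)$. Call the right one $\rho_W$.

Suppose first that $W=\C(-,c)$. By Fact \ref{barfact}$(ii)$, we must show that the composite of $\rho_W$ with the action map,
$$\varepsilon:\B(\C(\pi-,c),\E,\N\PP)\to\N\D_c,$$
is a weak equivalence. Let $j:\Sc\D_c\to\E$ be the inclusion of the fibre, and define a weight on $\E$ by
$$V(e)=\B(*,\Sc\D_c,\E(e,j-)).$$
Let $e=(a,x)$, and regard $\C(a,c)$ as a simplicial set over $\N\D_c$ through $-*x$. By \eqref{jact}, there are equalities of simplicial functors on $\Sc\D_c$
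$$\E(e,j-)=\C(a,c)/-,\qquad j^*\N\PP=\N\D_c/-.$$
Proposition \ref{key} therefore gives weak equivalences
$$\kappa_e:V(e)\to\C(\pi e,c),\qquad\lambda:\B(*,\Sc\D_c,j^*\N\PP)\to\N\D_c.$$
The maps $\kappa_e$ are induced by the functor $\pi$, so they form a morphism of weights. Consider the square
$$\xymatrix@C=36pt{\B(V,\E,\N\PP)\ar[r]\ar[d]_{\kappa}&\B(*,\Sc\D_c,j^*\N\PP)\ar[d]^{\lambda}\\
\B(\C(\pi-,c),\E,\N\PP)\ar[r]^-{\varepsilon}&\N\D_c.}$$
Its top map is the isomorphism of Fact \ref{barfact}$(iii)$, followed by the map induced by the actions $\B(\E(-,jz),\E,\N\PP)\to\N\PP_{jz}$. An $m$-simplex of the upper left corner is a composable string of $m$-simplices
$$(\gamma_m,\dots,\gamma_1;\ g;\ g_m,\dots,g_1;\ (s,\alpha)),$$
with the $\gamma_i$ in $\Sc\D_c$, and with $g$ and the $g_i$ in $\E$. Both routes send it to the result of acting on $s$ by $\pi(g\,g_m\cdots g_1)$, so the square commutes. The top and left maps are weak equivalences by Fact \ref{barfact}, and so is $\lambda$. Hence $\varepsilon$ is a weak equivalence.

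For an arbitrary weight $W$, the maps $\rho_{\C(-,c)}$ induce the top arrow of the commutative square
$$\xymatrix@C=18pt{\B\big(W,\C,\,c\mapsto\B(\C(\pi-,c),\E,\N\PP)\big)\ar[r]\ar[d]&\B\big(W,\C,\,c\mapsto\B(\C(-,c),\C,\N\D)\big)\ar[d]\\
\B(\pi^*W,\E,\N\PP)\ar[r]^-{\rho_W}&\B(W,\C,\N\D).}$$
The vertical arrows come from Fact \ref{barfact}$(iii)$ and the actions $\B(W,\C,\C(a,-))\to W(a)$, so they are weak equivalences. The top arrow is one by the representable case. Therefore so is $\rho_W$.

The last assertion is the case $W=*$. The diagram $\PP$ and the maps in \eqref{zigzag} involve no choices, which gives the naturality.
\end{proof}

Take $C=\pt$. Then a diagram is an $\omega$-category $D$, and $\int_{\pt}D=D$ by Fact \ref{hom}. The theorem gives a natural zigzag of homotopy equivalences
\begin{equation}\label{nerves}
\|D\|\simeq|\N D|,
\end{equation}
which reproves the comparison theorem of Ara and Maltsiniotis \cite[\S3]{AM22}. We may thus call a $\boxtimes$-functor a \emph{weak equivalence} when it induces a homotopy equivalence of classifying spaces, without conflict with Section \ref{s2}. By \eqref{nerves}, the strict case of the theorem can be stated with Street nerves alone.

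\begin{corollary}\label{strict}
Let $\D$ be a strict diagram on an $\omega$-category $C$. The Street nerve of the $\omega$-category $\int_C\D$ is naturally weakly equivalent to the diagonal of the degreewise Street nerve of the simplicial $\omega$-category
$$[p]\mapsto\coprod_{c_0,\dots,c_p}\D_{c_0}\times C(c_0,c_1)\times\cdots\times C(c_{p-1},c_p).$$
\end{corollary}

For 2-categories, \eqref{nerves} turns this into the covariant case of \cite[Theorem 5.1]{CH}. The contravariant case stated there follows by reversing all 1-cells and 2-cells, which does not change the classifying space of a 2-category.

Combining Theorem \ref{hct} with Fact \ref{barfact}$(i)$, we also obtain the following.

\begin{corollary}[Homotopy Invariance Theorem]
If $\D\to\D'$ is a morphism of diagrams on a $\boxtimes$-category $C$ and each $\D_c\to\D'_c$ is a weak equivalence, then $\int_C\D\to\int_C\D'$ is a weak equivalence.
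\end{corollary}

\section{Changing the indexing Gray $\omega$-category}\label{s6}

Let $F:A\to C$ be a $\boxtimes$-functor, and put $\C=\Sc C$. As in \cite[\S6]{CH}, define the \emph{homotopy fibre} of $F$ under an object $c$ by
$$c\!\downarrow\!F=\Gr{A}F^*C(c,-).$$
A 1-cell $h:c\to c'$ induces $h^*:c'\!\downarrow\!F\to c\!\downarrow\!F$. Consider the weight $W_F(c)=\B(*,\Sc A,\C(c,F-))$. Theorem \ref{hct} gives homotopy equivalences
\begin{equation}\label{fibre}
\|c\!\downarrow\!F\|\simeq|W_F(c)|,
\end{equation}
compatible with the maps $h^*$. By Fact \ref{barfact}, the weight $W_{1_C}$ is objectwise contractible, and there is a weak equivalence
$$\B(W_F,\C,X)\to\B(*,\Sc A,F^*X),$$
natural in $F$ and $X$. Applying Theorem \ref{hct} again, we conclude that, for any diagram $\D$ on $C$, the two squares
\begin{equation}\label{squares}
\begin{array}{cc}
\xymatrix@C=18pt{\Gr{A}F^*\D\ar[r]^-{\bar F}\ar[d]_\pi&\Gr{C}\D\ar[d]^\pi\\A\ar[r]^-F&C}
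&
\xymatrix@C=14pt{\B(W_F,\C,\N\D)\ar[r]\ar[d]&\B(*,\C,\N\D)\ar[d]\\ \B(W_F,\C,*)\ar[r]&\B(*,\C,*)}
\end{array}
\end{equation}
give squares of spaces that are connected by a zigzag of objectwise homotopy equivalences.

\begin{theorem}[Homotopy Cofinality Theorem]
For a $\boxtimes$-functor $F:A\to C$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] Every $\|c\!\downarrow\!F\|$ is contractible.
\item[$(b)$] For every diagram $\D$ on $C$, $\bar F:\int_AF^*\D\to\int_C\D$ is a weak equivalence.
\end{enumerate}
In that case $F$ is a weak equivalence (Theorem A).
\end{theorem}

\begin{proof}
If $(a)$ holds, then $W_F\to*$ is an objectwise weak equivalence by \eqref{fibre}, and $(b)$ follows from \eqref{squares}. Conversely, for $\D=C(c,-)$, statement $(b)$ gives $\|c\!\downarrow\!F\|\simeq|W_{1_C}(c)|\simeq *$. The last assertion is the case $\D=\pt$.
\end{proof}

\begin{theorem}\label{pullback}
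The left square in \eqref{squares} induces a homotopy pullback of classifying spaces in each of the following cases.
\begin{enumerate}
\item[$(i)$] Every 1-cell $h:c\to c'$ of $C$ induces a weak equivalence $\D_c\to\D_{c'}$.
\item[$(ii)$] Every 1-cell $h:c\to c'$ of $C$ induces a weak equivalence $c'\!\downarrow\!F\to c\!\downarrow\!F$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the right square and Puppe's theorem \cite{Puppe}: if $Y\to Z$ is a map of simplicial objects in $\SSet$ for which every simplicial operator gives a homotopy pullback square, then $Y_0\to Z_0$ is a homotopy pullback of the map of diagonals.

In case $(i)$, consider either vertical map before taking diagonals. In each degree of \eqref{bar} it is a coproduct of product projections with fibres $\N\D_{c_0}$. On the fibres over vertices, each simplicial operator is the action of a 1-cell, hence a weak equivalence. So Puppe's theorem applies, and the homotopy fibre over a vertex lying above $c$ is the actual fibre $\N\D_c$. The horizontal maps induce the identity on these fibres, which proves the claim. In case $(ii)$, by \eqref{fibre}, the same argument applies to the horizontal maps, whose fibres are the $W_F(c)$.
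\end{proof}

Taking $A=\pt$ in $(i)$, and $\D=C(c,-)$ in $(ii)$, gives the following.

\begin{corollary}[Theorem B]
Under hypothesis $(i)$, the homotopy fibre of $\|\int_C\D\|\to\|C\|$ over $c$ is $\|\D_c\|$. Under hypothesis $(ii)$, the homotopy fibre of $\|A\|\to\|C\|$ over $c$ is $\|c\!\downarrow\!F\|$.
\end{corollary}

\section{The Grothendieck construction as a derived colimit}\label{s7}

Fix $1\le n\le\omega$ and a $\boxtimes$-category $C$ whose hom-objects are $n$-categories, and put $\C=\Sc C$. Let $n\Cat^C$ be the category of diagrams of $n$-categories on $C$. By Fact \ref{steiner}$(iv)$, it is the category of algebras for the colimit-preserving monad
$$(\D_b)_b\mapsto\Big(\coprod_a\tau(C(a,b)\boxtimes\D_a)\Big)_b.$$
So it is locally presentable, with objectwise limits and colimits. An $n$-category defines a constant diagram, whose actions are the projections. This functor $n\Cat\to n\Cat^C$ preserves limits and colimits, and hence has a left adjoint $\colim_C$.

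Let $\SSet^\C$ be the category of simplicial functors, with its projective model structure. Kan's functor $\Ex$, right adjoint to the subdivision $\Sd$, preserves products and receives a natural weak equivalence from the identity. Letting $\C(a,b)$ act through $\C(a,b)\to\Ex^2\C(a,b)$, we obtain a functor
$$U=\Ex^2\N:n\Cat^C\to\SSet^\C$$
and a natural weak equivalence $\N\D\to U\D$.

\begin{theorem}\label{model}
$(i)$ There is a proper combinatorial model structure on $n\Cat^C$ whose weak equivalences are the objectwise ones, and whose fibrations are the morphisms that $U$ sends to objectwise Kan fibrations.

$(ii)$ The functor $U$ is the right adjoint of a Quillen equivalence.

$(iii)$ The functor $\colim_C$ is left Quillen, where $n\Cat=n\Cat^{\pt}$, and there is a natural isomorphism in the homotopy category of spaces
$$\|\mathbb{L}\colim_C\D\|\cong\|\Gr{C}\D\|.$$
\end{theorem}

The proof requires control of cell attachments. For an $n$-category $A$ and a simplicial set $K$, put
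$$A\odot K=\tau(A\boxtimes\Or K).$$
This preserves colimits in $K$. The unit $K\to\N\Or K$ and $\nabla$ give a natural map
$$\theta:\N A\times K\to\N(A\odot K).$$
In the next lemma, $S^0$ denotes the fibre over $0$ of a functor $S\to I$, and $K^0$ that of a simplicial map $K\to\Delta^1$. Such a map makes $A\odot K$ an $n$-category over $I$.

\begin{lemma}\label{sieve}
The functor $S\mapsto S^0$ from $\omega\Cat/I$ to $\omega\Cat$ preserves colimits and commutes with $\tau$. Moreover, $(A\odot K)^0\cong A\odot K^0$.
\end{lemma}

\begin{proof}
The functor has a right adjoint. It adds to an $\omega$-category $Y$ an object $\infty$ lying over $1$, with hom-object $\pt$ from every object to $\infty$, and with empty hom-objects from $\infty$ to the objects of $Y$. This right adjoint preserves $n$-categories. The first assertion follows.

It remains to see that $A\boxtimes\Or(K^0)\to(A\boxtimes\Or K)^0$ is invertible for every $\omega$-category $A$. The strict case reduces to $A=\pt$, so we treat the Gray case. Both sides preserve colimits in $A$ and in $K\in\SSet/\Delta^1$. We may therefore take $A=\nu M$ and $K=\Delta^m$.

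Then $A\otimes\Or_m$ is built from one disc for each basis element $b\otimes x$, and the target object of this disc lies over the last vertex of $x$ \cite[Examples 3.8 and 3.10]{Ste}. If that vertex is in $K^0$, the whole disc lies over $0$. Otherwise the disc and its boundary have the same fibre over $0$, consisting of at most the source object. By the first assertion and induction on dimension, $(A\otimes\Or_m)^0$ is built from just the discs with $x$ in $K^0$. So it is $A\otimes\Or(K^0)$.
\end{proof}

For $A=\pt$, the following statement and its method of proof are in \cite{OAI}.

\begin{proposition}\label{glue}
Let $P$ be a down-closed subset of a finite poset $Q$. Suppose that, for each $q\in Q$, the set $P\cap Q_{\le q}$ is empty or has a greatest element. Then, for any $n$-categories $A$, $D$ and any functor $A\odot\N P\to D$, the map induced by $\theta$,
$$\N D\sqcup_{\N A\times\N P}(\N A\times\N Q)\longrightarrow\N\big(D\sqcup_{A\odot\N P}A\odot\N Q\big),$$
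is a weak equivalence.
\end{proposition}

\begin{proof}
For a down-closed $R$ with $P\subseteq R\subseteq Q$, let $\theta_R:X_R\to\N D_R$ denote the above map with $R$ in place of $Q$. Let $\bar R$ be the poset $R\setminus P$ with a new least element $\bot$ adjoined. Sending $D$ and $P$ to $\bot$ defines a functor $D_Q\to\bar Q$. By Lemma \ref{sieve}, applied to the map $\bar Q\to I$ with fibre $\bar R$ over $0$, the preimage of $\bar R$ is $D_R$. A simplex of $\N D_Q$ thus belongs to $\N D_R$ exactly when its last vertex lies over $\bar R$. It follows that $R\mapsto\N D_R$ preserves binary unions and intersections. So does $R\mapsto X_R$.

We show by induction on the size of $R$ that $\theta_R$ is a weak equivalence. For $R=P$ it is an identity. If $R\setminus P$ has two distinct maximal elements $t$ and $t'$, then $R$ is the union of the down-closed sets $R\setminus\{t\}$ and $R\setminus\{t'\}$, and the gluing lemma applies.

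Otherwise $R=P\cup Q_{\le q}$ for some $q\notin P$. Then $\N R$ is the pushout of $\N P$ and $\N Q_{\le q}$ along their intersection. Replacing $(P,Q)$ by $(P\cap Q_{\le q},Q_{\le q})$, we may assume that $R=Q$ has greatest element $q\notin P$.

If $P$ is empty, then $\theta_Q$ is the coproduct of the identity of $\N D$ and $\theta:\N A\times\N Q\to\N(A\odot\N Q)$. By Lemma \ref{prism}$(a)$ with $V=Q$, the functor $A=A\odot\{q\}\to A\odot\N Q$ is a deformation retract. As $\N Q$ is contractible, $\theta$ is a weak equivalence.

If $P$ has a greatest element, then both functors
$$\Or P\to\Or(P\cup\{q\})\to\Or Q$$
are deformation retracts: the first by Lemma \ref{prism}$(b)$, and the second by Lemma \ref{prism}$(a)$ with $V=Q\setminus P$. They remain so after applying $\tau(A\boxtimes-)$ and taking cobase changes. Hence $\N D\to\N D_Q$ is a weak equivalence. So is $\N D\to X_Q$, since $\N P\subseteq\N Q$ are both contractible. Therefore $\theta_Q$ is a weak equivalence.
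\end{proof}

With $P$ and $D$ empty, the proposition says that $\theta$ is a weak equivalence whenever $K$ is the nerve of a finite poset. Consequently, $\N$ sends each pushout of $n$-categories occurring in the proposition to a homotopy pushout.

The proposition applies to $\Sd^2K\subseteq\Sd^2\Delta^m$, for any subcomplex $K\subseteq\Delta^m$. Here $Q$ is the poset of nonempty chains of nonempty faces of $\Delta^m$, and $P$ consists of the chains lying in $K$. If $P\cap Q_{\le q}$ is nonempty, its greatest element is the part of the chain $q$ that lies in $K$.

\begin{proof}[Proof of Theorem \ref{model}]
$(i)$ The functor $U$ preserves limits and filtered colimits, so it has a left adjoint $L$. By adjunction,
$$L(\C(a,-)\times K)=C(a,-)\odot\Sd^2K.$$
The generating cofibrations and generating trivial cofibrations of $\SSet^\C$ are the maps $\C(a,-)\times K\to\C(a,-)\times\Delta^m$, with $K$ the boundary or a horn, respectively. At each object $b$, a cobase change of the image under $L$ of such a map is a pushout as in Proposition \ref{glue}, with $A=C(a,b)$.

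If $K$ is a horn, then $\N A\times\Sd^2K\to\N A\times\Sd^2\Delta^m$ is a trivial cofibration, so the cobase change is an objectwise weak equivalence by the proposition. Weak equivalences are closed under filtered colimits, because $\N$ preserves these. Kan's transfer theorem \cite[Theorem 11.3.2]{Hir} now gives the model structure.

It is right proper because $U$ preserves pullbacks and fibrations, and preserves and reflects weak equivalences. By Proposition \ref{glue}, attaching a generating cofibration to both sides of a weak equivalence yields a weak equivalence. Passing to transfinite composites and retracts gives left properness.

$(ii)$ As $U$ preserves and reflects weak equivalences, it suffices to prove that the unit $X\to ULX$ is a weak equivalence for cofibrant $X$. Suppose first that $X=\C(a,-)\times K$ with $K\subseteq\Delta^m$. At an object $b$, with $A=C(a,b)$, the unit is the composite
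$$\N A\times K\to\Ex^2\N A\times\Ex^2\Sd^2K\xrightarrow{\ \Ex^2\theta\ }\Ex^2\N(A\odot\Sd^2K).$$
The first map is a weak equivalence by the classical properties of $\Sd$ and $\Ex$ \cite[III.4]{GJ}. The second is one because $\Sd^2K$ is the nerve of a finite poset.

A pushout attaching a generating cofibration in $\SSet^\C$ is an objectwise homotopy pushout. So is its image under $UL$, by the remarks after Proposition \ref{glue}. Also, $UL$ preserves filtered colimits. By transfinite induction, the unit is a weak equivalence on all cell complexes, and hence on their retracts.

$(iii)$ The constant diagram functor preserves fibrations and weak equivalences, so $\colim_C$ is left Quillen. The equivalences
$$\Ho(n\Cat^C)\simeq\Ho(\SSet^\C),\qquad\Ho(n\Cat)\simeq\Ho(\SSet)$$
induced by $U$ commute with the constant diagram functors. They therefore commute, up to natural isomorphism, with their left adjoints.

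On the simplicial side, this left adjoint is $\B(*,\C,-)$. Indeed, that functor preserves weak equivalences, and the map from $\B(*,\C,X)$ to the colimit of $X$ is a weak equivalence for $X=\C(a,-)\times K$ by Fact \ref{barfact}$(ii)$, hence for all cofibrant $X$ by induction on cells. Thus $\N\,\mathbb{L}\colim_C\D\cong\hocolim_C\D$ in $\Ho(\SSet)$. We conclude by Theorem \ref{hct} and \eqref{nerves}.
\end{proof}

\begin{corollary}\label{final}
$(i)$ Every simplicial functor $X:\Sc C\to\SSet$ is weakly equivalent to $\N\D$ for some diagram $\D$ of $n$-categories on $C$, and then $|\B(*,\Sc C,X)|\simeq\|\int_C\D\|$.

$(ii)$ For strict diagrams on any $\omega$-category $C$, the functor
$$\Gr{C}:\Ho(\omega\Cat^C)\to\Ho(\omega\Cat)$$
is left adjoint to the constant diagram functor.
\end{corollary}

\begin{proof}
For $(i)$, apply $L$ to a cofibrant replacement of $X$ and use Theorem \ref{hct}. For $(ii)$, the classifying space functor is fully faithful on $\Ho(\omega\Cat)$, by Theorem \ref{model}$(ii)$ for $C=\pt$ and \eqref{nerves}. So Theorem \ref{model}$(iii)$ identifies $\int_C$ with $\mathbb{L}\colim_C$.
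\end{proof}

We close by noting that, for finite $n$, the hypothesis on the hom-objects of $C$ cannot be relaxed by even one dimension. Let $C$ be the $(n+2)$-category with a single cell in each dimension up to $n+1$ and with $\mathbb{Z}$ as its group of $(n+2)$-cells. Its Street nerve is the Eilenberg--Mac Lane complex $K(\mathbb{Z},n+2)$. The functor $\tau_n$ sends the only hom-object of $C$ to $\pt$, so every diagram of $n$-categories on $C$ is constant, by Fact \ref{steiner}$(iv)$. The homotopy colimit of a constant diagram is a product with $K(\mathbb{Z},n+2)$ up to weak equivalence, and is never contractible. The representable simplicial functor has contractible homotopy colimit, so Corollary \ref{final}$(i)$ fails for this $C$.

\end{document}
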